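\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}[theorem]{Main Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\SL}{\sqrt L}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}

\title[Marcinkiewicz-type multipliers at the critical smoothness]
{Marcinkiewicz-type spectral multipliers on product spaces at the critical smoothness}
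\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B15; Secondary: 42B30, 47A60.}
\keywords{Spectral multipliers, product Hardy spaces, restriction type estimates, finite propagation speed, endpoint estimates, Journ\'e's lemma.}

\begin{document}

\begin{abstract}
Let $L_1,\dots,L_k$ be nonnegative self-adjoint operators on doubling spaces of dimensions $n_1,\dots,n_k$, with finite propagation speed and Stein--Tomas restriction type estimates. For $k=2$, Chen, Duong, Li, Ward and Yan proved a Marcinkiewicz-type multiplier theorem requiring more than $n_i/2$ derivatives in the $i$th variable. We show that, for $p$ below the restriction exponents, more than $n_i(1/p-1/2)$ derivatives give boundedness on the product Hardy space $H^p$, and we treat the critical order itself. At that order the analogue of the one-parameter endpoint theorem is false, and a logarithmic correction is needed. We find its sharp exponent, which is $(k-1)(1/p-1/2)$ in the basic case. For $p\le1$ we characterize all temperate weights that can serve as the correction.
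\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The aim of this paper is to determine how much smoothness a Marcinkiewicz-type spectral multiplier needs on a product of spaces of homogeneous type. We first fix the setting and recall earlier work, and then state our results.

Let $k\ge2$. For $1\le i\le k$ let $(X_i,d_i,\mu_i)$ be a metric measure space of infinite measure whose ball volumes satisfy
\begin{equation}\label{doubling}
V_i(x,\la t)\le C\la^{n_i}V_i(x,t),\qquad \la\ge1,\ t>0.
\end{equation}
Let $L_i$ be a nonnegative self-adjoint operator on $L^2(X_i)$. \emph{We assume throughout that $L_i$ has the finite propagation speed property and satisfies the restriction type estimate $({\rm ST}^q_{p_i,2})$, where $1\le p_i<2$ and $2\le q\le\infty$.} These notions are recalled in Section~\ref{sec:prelim}. Put $X=X_1\times\dots\times X_k$ and $\SL=(\sqrt{L_1},\dots,\sqrt{L_k})$. The joint spectral theorem defines $F(\SL)$ on $L^2(X)$ for bounded Borel functions $F$ on $[0,\infty)^k$. We take $F$ continuous on $(0,\infty)^k$, which only selects a representative (Remark~\ref{rem:auto}).

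Let $\eta$ be a smooth cut-off function on $(0,\infty)^k$, let $\delta_tF(\la)=F(t_1\la_1,\dots,t_k\la_k)$, and put $\|H\|_{W^{s,q}}=\|\prod_i(I-\partial_i^2)^{s_i/2}H\|_q$. The Marcinkiewicz-type condition is
\begin{equation}\label{sobolev}
\sup_{t\in(0,\infty)^k}\|\eta\,\delta_tF\|_{W^{s,q}}<\infty .
\end{equation}
We write $H^p$ for the product Hardy space associated with $L_1,\dots,L_k$. Three lines of earlier work concern us.

\textbf{i)} Chen, Duong, Li, Ward and Yan \cite[Theorems 4.1 and 4.2]{CDLWY} considered $k=2$ and $q\in\{2,\infty\}$. They assumed \eqref{sobolev} with $s_i>n_i/2$, together with Sobolev conditions on $F(\cdot,0)$ and $F(0,\cdot)$. They obtained boundedness from $H^1$ to $L^1$, and on $L^p$ for $p_{\max}<p<p_{\max}'$, where $p_{\max}=\max_ip_i$.

\textbf{ii)} For one operator, theorems with smoothness $s>n(1/p-1/2)$ were proved in \cite{COSY,Chen,KU}. The critical order $s=n(1/p-1/2)$ is understood in more concrete settings. Lee, Rogers and Seeger \cite{LRS}, building on \cite{Se,HNS}, showed that a radial Fourier multiplier on $\RR^n$ is bounded on $L^p$, $1<p<2(n+1)/(n+3)$, if its localized pieces are bounded in the Besov space $B^{n(1/p-1/2)}_{2,p}$. Kim \cite{Kim2} extended this to compact manifolds.

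\textbf{iii)} For Fourier multipliers on products of Euclidean spaces, Hardy space theorems with $s_i>n_i(1/p-1/2)$ can be found in Carbery and Seeger \cite{CaSe} and Chen and Lu \cite{CL}. Kim \cite{Kim1} reached this order for multivariate Hankel multipliers by iterating a square function estimate. For function spaces associated with operators on products, see also \cite{CDLWY2,GKP}. We know of no earlier theorem for $F(\SL)$ at the critical order.

For $0<p<2$ define
\begin{equation}\label{sigma}
\frac1v=\frac1p-\frac12,\qquad
\theta_i=\min\Big\{1,\frac{1/p-1/2}{1/p_i-1/2}\Big\},\qquad
\sigma_i=\frac{n_i}v+\frac{1-\theta_i}q .
\end{equation}
Thus $\sigma_i=n_i(1/p-1/2)$ if $p\le p_i$ or $q=\infty$.

\begin{mainresult}\label{mr1}
Let $0<p<2$, and let $F$ satisfy \eqref{sobolev} with $s_i>\sigma_i$ for every $i$. Then $F(\SL)$ is bounded on $H^p$ and from $H^p$ to $L^p$. It is bounded on $L^p$ and $L^{p'}$ if $p>p_{\max}$, or if $p>1$ and the heat kernels obey Gaussian upper bounds.
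\end{mainresult}

The inequalities on $s$ are strict, so the substitution $\la_i\mapsto\la_i^2$ gives the same result for $F(L_1,\dots,L_k)$. For $p=1$ it sharpens the conclusion of \cite{CDLWY} to $H^1\to H^1$ and removes the one-variable conditions. On the whole interval $(p_{\max},p_{\max}')$ it replaces $n_i/2$ by $n_i(1/p_i-1/2)$.

Our principal results concern $s=\sigma$. Call $p$ \emph{admissible} if $0<p<\min_ip_i$, or if $q=\infty$ and $0<p<2$. Let $\NN=\{0,1,\dots\}$, and let $\Delta_l$, $l\in\NN^k$, be the product Littlewood--Paley operators on $\RR^k$. For $0<r\le\infty$ and a positive weight $w$ on $\NN^k$, set
\begin{equation}\label{besov}
a_{j,l}=2^{l\cdot\sigma}\big\|\Delta_l(\eta\,\delta_{2^j}F)\big\|_{L^q(\RR^k)},\qquad
\|F\|_{w,r}=\sup_{j\in\ZZ^k}\big\|(w_la_{j,l})_l\big\|_{\ell^r(\NN^k)} .
\end{equation}
For $w=1$ this is the localized Besov norm of dominating mixed smoothness $\sigma$. We ask when
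\begin{equation}\label{goal}
\|F(\SL)f\|_{H^p}\le C\|F\|_{w,r}\|f\|_{H^p}.
\end{equation}
The theorem of \cite{LRS} suggests that $w=1$ and $r=p$ should suffice. It turns out that $w=1$ does not suffice for any $r$.

\begin{mainresult}\label{mr2}
Let $p$ be admissible, $1/p+1/r\ge1$ and $w_l=(1+|l|)^\beta$. Put
\[
\beta_c=\max\Big\{(k-1)\Big(\frac1p-\frac12\Big),\ k\Big(\frac1p-\frac1r\Big),\ (k-1)\Big(1-\frac1r\Big)\Big\}.
\]
Then \eqref{goal} holds if $\beta>\beta_c$. If $\beta<\beta_c$, it fails for $L_i=-d^2/dx^2$ on $\RR$. If the maximum is attained at one of the first two entries, it fails for all $\beta\le\beta_c$ and for Euclidean Laplacians in all dimensions.
\end{mainresult}

The condition $1/p+1/r\ge1$ holds whenever $p\le1$ or $r\le2$. For $r=\min(p,1)$ we have $\beta_c=(k-1)(1/p-1/2)$. In particular, if all $p_i>1$, then exactly $n_i/2$ derivatives suffice on $H^1$, with $r=1$ and any logarithmic exponent greater than $(k-1)/2$. No smaller exponent will do.

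When $\min(p,r)\le1$ we can treat general weights. Call $w$ \emph{temperate} if $w_l\le C(1+|l-l'|)^Cw_{l'}$ for all $l,l'$. Let $\partial\NN^k$ be the set of $l$ with at least one zero coordinate.

\begin{mainresult}\label{mr3}
Let $p$ be admissible, $\min(p,r)\le1$, and $w$ temperate. Put $1/u=(1/p-1/r)_+$. Then \eqref{goal} holds if
\begin{equation}\label{W}
1/w\in\ell^u(\NN^k)\qquad\text{and}\qquad 1/w\in\ell^v(\partial\NN^k).
\end{equation}
For Euclidean Laplacians, \eqref{W} is also necessary.
\end{mainresult}

\begin{remark}
Estimate \eqref{goal} gives bounds on $L^p$ and $L^{p'}$ in the two situations described in Main Result~\ref{mr1}. The second condition in \eqref{W} is a multiparameter effect: the different scales of one variable can carry different multipliers in the other variables. It resembles the condition $\sum w_l^{-2}<\infty$ of Baernstein and Sawyer \cite{BS} for multipliers of $H^1(\RR^n)$.
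\end{remark}

\begin{remark}
Some cases are left open. We do not treat $s=\sigma$ when $q<\infty$ and $p\ge\min_ip_i$, and there we do not claim that $\sigma$ is optimal. For $1/p+1/r<1$ we do not find the sharp $\beta$. When the third entry of $\beta_c$ is strictly the largest, we do not decide $\beta=\beta_c$. In that case $p>1$, and our example meets the standing assumptions with $p$ admissible only if $1/q<1/p-1/2$. For smaller $q$, in particular for $q=2$, the third entry may be improvable.
\end{remark}

The proofs use no atoms. We decompose the multiplier by finite propagation speed as in \cite{COSY}, and we turn the restriction estimate into a weighted $L^2$ inequality. The weights come from a factorization of tent spaces in the spirit of Cohn and Verbitsky \cite{CV}. What remains is a covering problem for rectangles dilated by amounts that depend on their shape. We solve it with a form of Journ\'e's lemma \cite{J,P,CLMP}. The gain obtained below the restriction exponent is modelled on the one-parameter arguments of \cite{HNS,LRS}.

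Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:hardy} contains what we need about $H^p$. In Section~\ref{sec:theorems} we state the four theorems that make up the main results. Section~\ref{sec:local} gives the local and weighted estimates, Section~\ref{sec:proofs} the proofs of boundedness, and Section~\ref{sec:sharp} the counterexamples. Section~\ref{sec:appl} gives an application.

\section{Notation and preliminary results}\label{sec:prelim}

Vectors are multiplied and exponentiated coordinatewise, $|l|=\sum|l_i|$, $l_{\min}=\min_il_i$, and $e_i$ is the $i$th unit vector. We write $\mu$ for the product measure, $B(x,t)=\prod B_i(x_i,t_i)$ and $V(x,t)=\mu(B(x,t))$. Let $\M$ be the uncentred maximal operator over products of balls, and put $\M_\theta f=(\M|f|^\theta)^{1/\theta}$. By the Fefferman--Stein inequality \cite{GLY} in each variable, $\M_\theta$ is bounded on $L^p$ and on $L^p(\ell^2)$ for $\theta<\min(p,2)$, and on $L^p$ for $\theta<p$.

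Fix $0\le\phi\in C_0^\infty(1/2,2)$ with $\sum_{j\in\ZZ}\phi(2^{-j}\la)=1$ for $\la>0$ and $\phi=1$ on $[7/8,9/8]$. Put $\eta(\la)=\prod\phi(\la_i)$. The symbol of $\Delta_l$ is $\prod\phi_{l_i}(\xi_i)$, where $\phi_m(\xi)=\phi(2^{-m}|\xi|)$ for $m\ge1$ and $\phi_0=1-\sum_{m\ge1}\phi_m$. Fix also an even Schwartz function $\zeta\ge0$ with $\supp\widehat\zeta\subset[-1,1]$ and $\zeta\ge1$ on $[-4,4]$. Tensor powers of $\zeta$ are again denoted by $\zeta$. A function on $\RR^k$ is called \emph{even} if it is even in each variable.

\subsection{Finite propagation speed}
The assumption is that $\cos(t\sqrt{L_i})$ enlarges supports by at most $|t|$. Let $H$ be an even Schwartz function with $\supp\widehat H\subset\prod[-t_i,t_i]$. By Fourier inversion, $H(2^{-j}\SL)$ enlarges each side of a product set containing the support by at most $t_i2^{-j_i}$.

\subsection{Restriction type estimates}
Following \cite{COSY}, $({\rm ST}^q_{p_i,2})$ means that
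\[
\big\|h(\sqrt{L_i})\one_{B_i(x,t)}\big\|_{L^{p_i}\to L^2}
\le C\Big(\frac{(Rt)^{n_i}}{V_i(x,t)}\Big)^{1/p_i-1/2}\|h(R\,\cdot)\|_{L^q}
\]
for all Borel functions $h$ supported in $[0,R]$, all $x\in X_i$ and all $t\ge1/R$.

Take $R=1/t$ and $h=\one_{[0,R]}$, and let $t\to\infty$. This shows that \emph{$L_i$ is injective}, so the values of $F$ on the coordinate hyperplanes play no role. If $q=\infty$, interpolation with the spectral theorem allows us to increase $p_i$ within $[1,2)$, and this does not change $\sigma$. Hence, \emph{whenever $p$ is admissible, we may and do assume $p<\min_ip_i$}.

\subsection{Dyadic rectangles}
By Christ's theorem \cite{Ch}, with generations repeated if necessary, $X_i$ has nested partitions $\D^i_m$, $m\in\ZZ$, up to a null set. Each cube of $\D^i_m$ has diameter less than $2^{-m}$ and contains a ball of radius $c2^{-m}$. Let $\D_j=\prod\D^i_{j_i}$, and let $E_j=\prod E^i_{j_i}$ be the corresponding conditional expectation. Rectangles always carry their generation as a label. By \eqref{doubling},
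\begin{equation}\label{ratio}
\mu(Q)\lesssim2^{l\cdot n}\mu(R)\qquad\text{if } R\in\D_j,\ Q\in\D_{j-l},\ R\subset Q,\ l\in\NN^k .
\end{equation}
For $R\in\D_j$, let $R^{i,m}$ be its ancestor in $\D_{j-me_i}$, and let $R^*$ be the product of the $5\cdot2^{-j_i}$-neighbourhoods of its sides. For fixed $j$ the sets $R^*$ have bounded overlap, and $\mu(R^*)\lesssim\mu(R)$.

A function is \emph{$\D_j$-measurable} if it is constant on each $R\in\D_j$. A family $(\om_j)_{j\in\ZZ^k}$ is \emph{adapted} if each $\om_j$ is nonnegative and $\D_j$-measurable.

\section{The Hardy space $H^p$}\label{sec:hardy}

Let $\psi(\la)=\prod\la_i^2e^{-\la_i^2}$ and
\[
Sf(x)=\Big(\int_{(0,\infty)^k}\frac1{V(x,t)}\int_{B(x,t)}|\psi(t\SL)f|^2\,d\mu\,\frac{dt}{t_1\cdots t_k}\Big)^{1/2}.
\]
As in \cite{CDLWY}, $H^p$ is the completion of $\{f\in L^2:Sf\in L^p\}$ under $\|f\|_{H^p}=\|Sf\|_p$. We work with a discrete version of this quasi-norm. For a family $g=(g_j)_{j\in\ZZ^k}$ in $L^2(X)$, put
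\[
A_jg_j=(E_j|g_j|^2)^{1/2},\qquad \|g\|_{(p)}=\Big\|\Big(\sum_j(A_jg_j)^2\Big)^{1/2}\Big\|_p .
\]
From now on $0<p<2$ and $0\cdot\infty=0$.

\begin{lemma}\label{lem:weights}
If $\|g\|_{(p)}=1$, there is an adapted family $(\om_j)$ with
\begin{equation}\label{weights}
(A_jg_j)^p\le\om_j,\qquad \|\sup_j\om_j\|_1\le4^k,\qquad \sum_j\int|g_j|^2\om_j^{-2/v}\le1 .
\end{equation}
Consequently $\|(\sum_j|g_j|^2)^{1/2}\|_p\lesssim\|g\|_{(p)}$ for every $g$.
\end{lemma}

\begin{proof}
Let $G^2=\sum_j(A_jg_j)^2$ and $\om_j=(E_jG^{p/2})^2$. The first bound holds because $G\ge A_jg_j$. The second is Doob's inequality in each variable. Jensen's inequality gives $\om_j^{-2/v}\le E_jG^{p-2}$, so the sum in \eqref{weights} is at most $\int G^2G^{p-2}=1$. The last assertion follows from \eqref{weights} by H\"older's inequality, since $1/p=1/v+1/2$.
\end{proof}

\begin{prop}\label{prop:hardy}
Let $f\in L^2(X)$ and $\Psi\in C_0^\infty((0,\infty)^k)$. Then
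\begin{itemize}
\item[(i)] $\|(\Psi(2^{-j}\SL)f)_j\|_{(p)}\lesssim\|f\|_{H^p}\lesssim\|(\eta(2^{-j}\SL)f)_j\|_{(p)}$;
\item[(ii)] $\|f\|_p\lesssim\|f\|_{H^p}$;
\item[(iii)] $\|f\|_{H^p}\lesssim\|f\|_p$ if $p>p_{\max}$, or if $p>1$ and Gaussian upper bounds hold.
\end{itemize}
\end{prop}

\begin{proof}
There is $N$ such that, for even Schwartz functions $H$ and $l\in\NN^k$,
\begin{equation}\label{peetre}
\Big(\frac1{V(x,2^{-j})}\int_{B(x,2^{l-j})}|H(2^{-j}\SL)g|^2\Big)^{1/2}\le C_H2^{N|l|}\M_{p/2}(A_jg)(x),
\end{equation}
where $C_H$ is a Schwartz seminorm of $H$. With the identity in place of $H(2^{-j}\SL)$, this follows from doubling, because $A_jg\lesssim2^{2l\cdot n/p}\M_{p/2}(A_jg)(x)$ on the ball. In general, write $H=\sum_{l'}\Delta_{l'}H$. The $l'$th operator has norm $O(2^{-(N+1)|l'|})$ on $L^2$, and on our ball it only involves the values of $g$ on $B(x,2^{l+l'-j}\cdot4)$. Summing in $l'$ gives \eqref{peetre}.

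(i) Let $z\in[1,2]^k$. Apply \eqref{peetre} to the even extension of $\Psi/\psi(z\,\cdot)$ and use the Fefferman--Stein inequality. We get
\[
\|(\Psi(2^{-j}\SL)f)_j\|_{(p)}\lesssim\|(\psi(z2^{-j}\SL)f)_j\|_{(p)} .
\]
Integrate the $p$th power in $z$. H\"older's inequality in $z$ bounds the result by $C\|Sf\|_p^p$.

For the second inequality put $g_j=\eta(2^{-j}\SL)f$, and choose $\wt\eta\in C_0^\infty((1/4,4)^k)$ equal to $1$ on $\supp\eta$. Let $H_{m,z}$ be the even extension of $\psi(z2^m\cdot)\wt\eta$. Since $f=\sum_j g_j$, Minkowski's inequality gives $Sf\lesssim\sum_{m\in\ZZ^k}(\sum_ju_{j,m}^2)^{1/2}$, where
\[
u_{j,m}(x)^2=\int_{[1,2]^k}\frac1{V(x,z2^{m-j})}\int_{B(x,z2^{m-j})}|H_{m,z}(2^{-j}\SL)g_j|^2\,d\mu\,dz .
\]
By doubling, $\int_{B(y,t)}V(x,t)^{-1}d\mu(x)\lesssim1$. Each seminorm of $H_{m,z}$ is $O(\prod_i\min(4^{m_i},2^{-N'm_i}))$ for every $N'$. Fubini's theorem and \eqref{peetre}, with $l_i=(m_i)_++2$, therefore give
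\[
A_ju_{j,m}\lesssim2^{-|m|}\M_{p/2}(A_jg_j).
\]
The last assertion of Lemma~\ref{lem:weights} and the Fefferman--Stein inequality now yield $\|(\sum_ju_{j,m}^2)^{1/2}\|_p\lesssim2^{-|m|}\|g\|_{(p)}$. It remains to sum in $m$.

(ii) Let $Z(\la)=\zeta(\la)\prod\la_i^2$ and $g_j=(\eta/Z)(2^{-j}\SL)f$, so that $f=\sum_jZ(2^{-j}\SL)g_j$. By (i) it suffices to bound $\|f\|_p$ when $\|g\|_{(p)}=1$. Take $\om_j$ as in \eqref{weights}, and for $\alpha>0$ put $\Omega=\{\sup_j\om_j>\alpha^p\}$. By finite propagation speed, the functions $Z(2^{-j}\SL)(g_j\one_{\{\om_j>\alpha^p\}})$ are supported in $\{\M\one_\Omega>c\}$. For the remaining parts of the $g_j$ we use $\sum_jZ(2^{-j}\la)^2\lesssim1$ and Chebyshev's inequality. Thus
\[
\mu\{|f|>\alpha\}\lesssim\mu\{\sup_j\om_j>\alpha^p\}+\alpha^{-2}\sum_j\int_{\{\om_j\le\alpha^p\}}|g_j|^2 .
\]
Integrate against $\alpha^{p-1}d\alpha$ and apply \eqref{weights}.

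(iii) The square function of the single operator $L_i$ is bounded on $L^p(X_i)$ for $p_i<p\le2$, and for $1<p\le2$ under Gaussian bounds; see \cite{KU} or \cite[Proposition 3.2]{CDLWY}. It is the pointwise norm of a linear operator with values in a Hilbert space. By the Marcinkiewicz--Zygmund theorem this operator extends to Hilbert space valued functions. Apply it in one variable after another.
\end{proof}

\section{Multivariable spectral multiplier theorems}\label{sec:theorems}

We now state the results in the form in which they are proved.

\begin{theorem}\label{th1}
If $0<p<2$ and $s_i>\sigma_i$ for every $i$, then
\[
\|F(\SL)f\|_{H^p}\le C\sup_t\|\eta\,\delta_tF\|_{W^{s,q}}\|f\|_{H^p}.
\]
\end{theorem}

\begin{theorem}\label{th2}
Let $p$ be admissible, $0<r\le\infty$, and $w$ temperate. If \eqref{W} holds with $1/u=(1/\min(p,1)-1/r)_+$, then \eqref{goal} holds.
\end{theorem}

\begin{theorem}\label{th3}
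Let $p>1$ be admissible, $1\le r\le p'$, and $w_l=(1+|l|)^\beta$ with $\beta>\beta_c$. Then \eqref{goal} holds.
\end{theorem}

\begin{theorem}\label{th4}
Let $L_i=-\Delta$ on $\RR^{n_i}$, $0<p<2$, $2\le q\le\infty$ and $0<r\le\infty$. Let $w$ be temperate, and use $\sigma_i=n_i/v$ in \eqref{besov}. Suppose that $\|F(\SL)f\|_p\le C\|F\|_{w,r}\|f\|_{H^p}$ for all $F\in C_0^\infty((0,\infty)^k)$ and $f\in L^2$. Then
\begin{itemize}
\item[(i)] $1/w\in\ell^u(\NN^k)$, where $1/u=(1/p-1/r)_+$;
\item[(ii)] $1/w\in\ell^v(\partial\NN^k)$;
\item[(iii)] if all $n_i=1$ and $p,r>1$, then $\sup_h\sum_{|l|=h}w_l^{-r'}<\infty$.
\end{itemize}
\end{theorem}

Main Result~\ref{mr1} follows from Theorem~\ref{th1}, Proposition~\ref{prop:hardy} and duality. If $\min(p,r)\le1$, the two definitions of $u$ agree, so Theorems~\ref{th2} and~\ref{th4} give Main Result~\ref{mr3}. For Main Result~\ref{mr2}, use Theorem~\ref{th2} when $\min(p,r)\le1$, Theorem~\ref{th3} otherwise, and Theorem~\ref{th4} for the negative statements.

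The standing assumptions hold in the following cases; see \cite{COSY} and \cite[Sections 2 and 4]{CDLWY}.
\begin{itemize}
\item[1)] Any operator with Gaussian upper bounds, with $q=\infty$. Every $0<p<2$ is admissible.
\item[2)] The Laplacian on $\RR^n$, with $q=2$ and $p_i=2(n+1)/(n+3)$. On $\RR$, the Hausdorff--Young inequality also allows any $p_i\in[1,2)$ with $1/q=1/p_i-1/2$.
\item[3)] The operator $-\Delta+c|x|^{-2}$ on $\RR^n$, $n\ge3$, $c\ge0$, with $q=2$ and $p_i=2n/(n+2)$.
\end{itemize}

\section{Local and weighted estimates for spectral multipliers}\label{sec:local}

Put $p_0=\max(p,\min_ip_i)$. Then $p\le p_0<2$, and $p_0>p$ if $p$ is admissible.

\begin{lemma}\label{lem:local}
Let $H$ be an even Schwartz function with $\supp\widehat H\subset\prod[-2^{l_i+1},2^{l_i+1}]$, where $l\in\NN^k$. Let $T=(\zeta H)(2^{-j}\SL)$ and $Q\in\D_{j-l}$. Then $A_jT(g\one_Q)$ is supported in $Q^*$, and
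\[
\|T(g\one_Q)\|_2\lesssim2^{l\cdot\sigma}\|H\|_q\,\mu(Q)^{1/2}\,2^{-(1/p-1/p_0)\,l\cdot n}\Big(\frac1{\mu(Q)}\int_Q(A_jg)^{p_0}\Big)^{1/p_0}.
\]
\end{lemma}

\begin{proof}
The support assertion follows from finite propagation speed. For the estimate, normalize the measures so that each side $Q_i$ of $Q$ has measure $1$, and let $g$ be supported in $Q$.

Partition $[0,\infty)^k$ into half-open boxes with sides $2^{-l_i}$, and let $h$ be equal on each box to the supremum of $|H|$ there. The Plancherel--P\'olya inequality gives $\|h\|_q\lesssim\|H\|_q$. By the spectral theorem it suffices to prove, for every such step function $h$, that
\begin{equation}\label{step}
\|(\zeta h)(2^{-j}\SL)g\|_2^2\lesssim\Big(\prod_i\gamma_i^2\Big)\|h\|_q^2\,\big\|E_j|g|^2\big\|_{p_0/2},\qquad
\gamma_i=2^{l_i(\sigma_i-n_i(1/p-1/p_0))}.
\end{equation}

Consider first a single factor $X_i$. Split $\zeta h$ over $[0,1)$ and the intervals $[2^{\nu-1},2^\nu)$, $\nu\ge1$. Apply $({\rm ST}^q_{p_i,2})$ with $R=2^{j_i+\nu}$ and $t=2^{l_i-j_i}$. As $\zeta$ decreases rapidly, the operator in \eqref{step} maps $L^{p_i}(Q_i)$ to $L^2$ with norm $\lesssim2^{l_in_i(1/p_i-1/2)}\|h\|_q$. Its norm on $L^2$ is $\lesssim\|h\|_\infty\le2^{l_i/q}\|h\|_q$. Let $\bar p_i=\max(p,p_i)$. By the Riesz--Thorin theorem, its norm from $L^{\bar p_i}(Q_i)$ to $L^2$ is
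\[
\lesssim2^{l_i(n_i(1/\bar p_i-1/2)+(1-\theta_i)/q)}\|h\|_q .
\]
Since $p_0\le\bar p_i\le2$, H\"older's inequality and \eqref{ratio} give
\[
\|g\|_{\bar p_i}\le\|A_{j_i}g\|_{\bar p_i}\lesssim2^{l_in_i(1/p_0-1/\bar p_i)}\|A_{j_i}g\|_{p_0}.
\]
This proves \eqref{step} for one factor.

We continue by induction, using primes for the variables $2,\dots,k$. Write $h=\sum_\alpha h_\alpha(\la_1)\one_{U_\alpha}(\la')$ with disjoint boxes $U_\alpha$. Put
\[
g_\alpha=(\zeta\one_{U_\alpha})(2^{-j'}\sqrt{L'})g,\qquad h'=\sum_\alpha\|h_\alpha\|_q\one_{U_\alpha},
\]
so that $\|h'\|_q=\|h\|_q$. Use orthogonality in $\alpha$, the case of one factor, and the reverse Minkowski inequality in $L^{p_0/2}$. The left side of \eqref{step} is then
\begin{align*}
&\lesssim\gamma_1^2\sum_\alpha\|h_\alpha\|_q^2\int_{X'}\big\|E^1_{j_1}|g_\alpha(\cdot,x')|^2\big\|_{L^{p_0/2}(Q_1)}\,d\mu'(x')\\
&\le\gamma_1^2\,\Big\|E^1_{j_1}\Big(\big\|(\zeta h')(2^{-j'}\sqrt{L'})g\big\|^2_{L^2(X')}\Big)\Big\|_{L^{p_0/2}(Q_1)} .
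\end{align*}
Apply the induction hypothesis for each $x_1$. One more use of the reverse Minkowski inequality moves $E^1_{j_1}$ inside the quasi-norm of $L^{p_0/2}(Q')$.
\end{proof}

\begin{remark}\label{rem:auto}
For one factor and $p=p_i$, the lemma and bounded overlap give $\|T\|_{2\to2}\lesssim2^{ln_i(1/p_i-1/2)}\|H\|_q$. Choose $j$ and $\la_0\in[0,1]$ in the spectrum of $2^{-j}\sqrt{L_i}$, and take $H(\la)=\sum_\pm\zeta(2^l(\la\pm\la_0))$. Then $\|T\|_{2\to2}\ge1$ and $\|H\|_q\lesssim2^{-l/q}$. Hence $n_i(1/p_i-1/2)\ge1/q$.

It follows that $\sigma_i\ge1/q$, strictly if $p$ is admissible, and that $\sigma_i\le n_i(1/p_i-1/2)$ if $p\ge p_i$. By Bernstein's inequality, each of our hypotheses thus forces $F$ to agree almost everywhere with a function that is continuous on $(0,\infty)^k$.
\end{remark}

We now decompose $F(\SL)$. With $\wt\eta$ as in Section~\ref{sec:hardy}, set
\[
H_{j,l}(\la)=\sum_\pm\Delta_l(\eta\,\delta_{2^j}F)(\pm\la_1,\dots,\pm\la_k),\quad
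T_{j,l}=(\zeta H_{j,l})(2^{-j}\SL),\quad g_j=(\wt\eta/\zeta)(2^{-j}\SL)f .
\]
Lemma~\ref{lem:local} applies to $T_{j,l}$, with $2^{l\cdot\sigma}\|H_{j,l}\|_q\le2^ka_{j,l}$. Since $\eta\,\delta_{2^j}F$ is continuous, the partial sums of $\sum_lH_{j,l}$ over cubes converge to it uniformly on $[0,\infty)^k$. Therefore
\[
\eta(2^{-j}\SL)F(\SL)f=\sum_lT_{j,l}g_j .
\]
For a finite set $I\subset\NN^k$ write $T_Ig=(\sum_{l\in I}T_{j,l}g_j)_j$. By Proposition~\ref{prop:hardy}(i) and Fatou's lemma, \emph{it suffices to bound $\|T_Ig\|_{(p)}$, uniformly in $I$, for all families $g$ with $\|g\|_{(p)}=1$}.

For $\tau\ge1$ put $\eps_i=n_i(1-1/\tau)$, and define, for $\om\ge0$,
\[
\B_{j,l}\om=2^{-l\cdot\eps}(E_{j-l}\om^\tau)^{1/\tau},\qquad
\B^*_{j,l}\om=\sum_{Q\in\D_{j-l}}\B_{j,l}\om(Q)\,\one_{Q^*}.
\]
Both operators are monotone and subadditive. Directly from the definition,
\begin{equation}\label{shift}
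\B^*_{j,l}=2^{-m\eps_i}\B^*_{j-me_i,\,l-me_i}\qquad(0\le m\le l_i),
\end{equation}
and the same holds for $\B_{j,l}$. Unless stated otherwise we take
\[
\tau=\frac{1/p-1/2}{1/p_0-1/2},\qquad\text{and we define $\rho$ by}\qquad \frac1\rho+\frac1v=\frac1{\min(p,1)} .
\]
Note that $\rho\le2$, and that $\tau>1$ if $p$ is admissible.

\begin{prop}\label{prop:master}
Suppose that $a_{j,l}\le c_{j,l}^{1/v}b_{j,l}$ for $l\in I$, where $b_{j,l},c_{j,l}\ge0$. Let $(\om_j)$ be adapted, with $\sum_j\int|g_j|^2\om_j^{-2/v}\le1$. Then
\[
\|T_Ig\|_{(p)}\lesssim\sup_j\|b_{j,\cdot}\|_{\ell^\rho(I)}\,\Big\|\sup_j\sum_{l\in I}c_{j,l}\B^*_{j,l}\om_j\Big\|_1^{1/v}.
\]
\end{prop}

\begin{proof}
We have $1/p_0=1/2+1/(\tau v)$ and $1/p-1/p_0=(1-1/\tau)/v$. So Lemma~\ref{lem:local} and H\"older's inequality give, for $Q\in\D_{j-l}$,
\[
\|A_jT_{j,l}(g_j\one_Q)\|_2\lesssim a_{j,l}\,\B_{j,l}\om_j(Q)^{1/v}\Big(\int_Q|g_j|^2\om_j^{-2/v}\Big)^{1/2}.
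\]
The sets $Q^*$ have bounded overlap. Summing over $Q$, we obtain functions $\varphi_{j,l}\ge0$ with
\[
A_jT_{j,l}g_j\le a_{j,l}(\B^*_{j,l}\om_j)^{1/v}\varphi_{j,l},\qquad \|\varphi_{j,l}\|_2^2\lesssim\int|g_j|^2\om_j^{-2/v}.
\]
Normalize so that $\sum_lb_{j,l}^\rho\le1$ for all $j$, and write $b=b^{\rho/2}(b^\rho)^{1/\rho-1/2}$. Since $1/v+1/\rho\ge1$, H\"older's inequality in $l$ gives
\[
\sum_{l\in I}A_jT_{j,l}g_j\le\Big(\sum_{l\in I}c_{j,l}\B^*_{j,l}\om_j\Big)^{1/v}\Big(\sum_{l\in I}b_{j,l}^\rho\varphi_{j,l}^2\Big)^{1/2}.
\]
Take the $\ell^2$ norm in $j$ and apply H\"older's inequality in $x$. The proof is finished by the bound $\sum_{j,l}b_{j,l}^\rho\|\varphi_{j,l}\|_2^2\lesssim1$.
\end{proof}

\section{Proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}}\label{sec:proofs}

\subsection{Covering lemmas}
The first lemma deals with a single $l$. Part (ii) is related to the sharp change of aperture in tent spaces \cite{Au}.

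\begin{lemma}\label{lem:single}
Let $\tau\ge1$ be arbitrary.
\begin{itemize}
\item[(i)] If $\om\ge0$ is $\D_j$-measurable, then $\B_{j,l}\om\lesssim E_{j-l}\om$ and $\|\B^*_{j,l}\om\|_1\lesssim\|\om\|_1$.
\item[(ii)] If $(\om_j)$ is adapted, then $\|\sup_j\B^*_{j,l}\om_j\|_1\lesssim C_l\|\sup_j\om_j\|_1$. Here $C_l=1$ if $\tau>1$, and $C_l=(1+|l|)^k$ if $\tau=1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{ratio}, $\om\lesssim2^{l\cdot n}E_{j-l}\om$. Hence $E_{j-l}\om^\tau\lesssim2^{(\tau-1)l\cdot n}(E_{j-l}\om)^\tau$, which gives (i).

In (ii) we may drop the star, because $\B^*_{j,l}\om\lesssim\M_{1/2}(\B_{j,l}\om)$ and $\M_{1/2}$ is bounded on $L^1$. Consider one factor. Replacing $\om_j$ by $\sup_{j'\le j}\om_{j'}$, we may assume that $d_j=\om_j-\om_{j-1}\ge0$. Since $\om_j=\om_{j-l}+\sum_{0\le m<l}d_{j-m}$, \eqref{shift} gives
\[
\B_{j,l}\om_j\le\om_{j-l}+\sum_{0\le m<l}2^{-m\eps}\B_{j-m,l-m}d_{j-m}.
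\]
By (i) and $\sum_jd_j\le\sup_j\om_j$, the estimate holds with constant $1+C\sum_{m<l}2^{-m\eps}$. For several factors, $\B_{j,l}$ is the composition of the one-variable operators, so
\[
\sup_j\B_{j,l}\om_j\le\sup_{j_1}\B^1_{j_1,l_1}\big(\sup_{j'}\B'_{j',l'}\om_j\big).
\]
The inner function is $\D^1_{j_1}$-measurable in $x_1$. Apply the case of one factor for fixed $x'$, and then induction for fixed $x_1$.
\end{proof}

For a set $\Omega$ of finite measure, let $\wt\Omega$ be the union of all dyadic rectangles $P$ with $\mu(P\cap\Omega)>\mu(P)/(2k)$. The maximal theorem gives $\mu(\wt\Omega)\le C_0\mu(\Omega)$. For $m\ge1$, call a dyadic rectangle $R\subset\Omega$ \emph{$m$-exposed in $\Omega$} if $R^{i,m}\not\subset\wt\Omega$ for every $i$. We need the following simple form of Journ\'e's lemma.

\begin{lemma}\label{lem:journe}
The $m$-exposed rectangles $R$ have subsets $R^\circ$ with $\mu(R^\circ)\ge\mu(R)/2$ and the following property. If $R\in\D_j$, $R'\in\D_{j'}$ and $R^\circ\cap R'^\circ\ne\emptyset$, then $|j_i-j_i'|<m$ for every $i$. In particular, the measures of the $m$-exposed rectangles sum to at most $2m^k\mu(\Omega)$.
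\end{lemma}

\begin{proof}
Let $R\in\D_j$ be $m$-exposed. Let $U_i$ be the union of all $R'\subset\Omega$ whose generation $j'$ satisfies $j_i'\le j_i-m$. If such an $R'$ meets $R^{i,m}$, then its $i$th side contains that of $R^{i,m}$. So $U_i$ has the same density in $R$ as in $R^{i,m}$, and this density is at most $1/(2k)$. Put $R^\circ=R\setminus\bigcup_iU_i$. If $R^\circ$ meets $R'^\circ$, then $j_i'>j_i-m$, and by symmetry $j_i>j_i'-m$. Each point therefore lies in at most $m^k$ of the sets $R^\circ$.
\end{proof}

The next proposition allows $l$ to vary with $j$. The supremum in $j$ has to be taken inside the sum in $l$ only near $\partial\NN^k$.

\begin{prop}\label{prop:cover}
Let $\tau>1$ and $\eps_0=\min_i\eps_i$. For $c_{j,l}\ge0$ and adapted $(\om_j)$,
\[
\Big\|\sup_j\sum_lc_{j,l}\B^*_{j,l}\om_j\Big\|_1\lesssim\Big(\sup_j\sum_lc_{j,l}+\sum_l2^{-\eps_0l_{\min}/2}\sup_jc_{j,l}\Big)\|\sup_j\om_j\|_1 .
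\]
\end{prop}

\begin{proof}
Let $\one^\Omega_j$ be the indicator function of the union of the rectangles of $\D_j$ contained in $\Omega$. With $\Omega_\nu=\{\sup_j\om_j>2^\nu\}$ we have $\om_j\le\sum_{\nu\in\ZZ}2^{\nu+1}\one_j^{\Omega_\nu}$. By subadditivity it suffices to treat $\om_j=\one_j^\Omega$, with $\mu(\Omega)$ in place of the norm on the right.

Define $\Omega^0=\Omega$ and $\Omega^{t+1}=\wt{\Omega^t}$, so that $\mu(\Omega^t)\le C_0^t\mu(\Omega)$. Let $Y^t_j$ be the indicator function of the union of the rectangles of $\D_j$ that are $(t+1)^2$-exposed in $\Omega^t$. By Lemma~\ref{lem:journe},
\begin{equation}\label{Y}
\sum_j\|Y_j^t\|_1\le2(t+1)^{2k}C_0^t\mu(\Omega).
\end{equation}

Fix $R\in\D_j$ with $R\subset\Omega$, and consider the statement ``$R^{i,t^2}\subset\Omega^t$ for some $i$''. It is true for $t=0$. Suppose that it is true for $t$, with index $i$, and false for $t+1$. Then $R^{i,t^2}$ is $(t+1)^2$-exposed in $\Omega^t$, because its enlargements contain the corresponding enlargements of $R$. Hence, for every $N\in\NN$,
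\[
\one_j^\Omega\le\sum_i\one^{\Omega^N}_{j-N^2e_i}+\sum_i\sum_{t<N}Y^t_{j-t^2e_i}.
\]
In the term with index $l$ we take $N=N(l)=\lfloor\sqrt{l_{\min}}\rfloor$, so that \eqref{shift} applies to every summand.

For the first group, move the supremum inside the sum in $l$. By \eqref{shift} and Lemma~\ref{lem:single}(ii), its contribution is
\[
\lesssim\sum_l(\sup_jc_{j,l})\,2^{-\eps_0N(l)^2}C_0^{N(l)}\mu(\Omega)\lesssim\sum_l2^{-\eps_0l_{\min}/2}(\sup_jc_{j,l})\,\mu(\Omega).
\]
For the second group, replace the supremum by the sum in $j$. By \eqref{shift}, Lemma~\ref{lem:single}(i) and \eqref{Y}, its contribution is
\[
\lesssim\Big(\sup_j\sum_lc_{j,l}\Big)\sum_{t\ge0}2^{-\eps_0t^2}(t+1)^{2k}C_0^t\,\mu(\Omega),
\]
and the series converges.
\end{proof}

\subsection{Proofs of Theorems \ref{th1} and \ref{th2}}
Let $\|g\|_{(p)}=1$, and take $(\om_j)$ from Lemma~\ref{lem:weights}.

\begin{proof}[Proof of Theorem~\ref{th1}]
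Normalize the supremum in \eqref{sobolev} to be $1$. Since $\|\Delta_lH\|_q\lesssim2^{-l\cdot s}\|H\|_{W^{s,q}}$, we have $a_{j,l}\lesssim2^{-2\delta|l|}$ for some $\delta>0$. Apply Proposition~\ref{prop:master} with $b_{j,l}=C2^{-\delta|l|}$ and $c_{j,l}=2^{-\delta v|l|}$. Then use Lemma~\ref{lem:single}(ii) for each $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $\|F\|_{w,r}=1$ and $x_{j,l}=w_la_{j,l}$. We may assume that $r\ge\min(p,1)$, so that $1/u=1/v+1/\rho-1/r$. By Propositions~\ref{prop:master} and~\ref{prop:cover}, it suffices to write $a_{j,l}=c_{j,l}^{1/v}b_{j,l}$ with
\[
\sup_j\|b_{j,\cdot}\|_{\ell^\rho}\lesssim1,\qquad \sup_j\sum_lc_{j,l}\lesssim1,\qquad \sum_l2^{-\eps_0l_{\min}/2}\sup_jc_{j,l}\lesssim1 .
\]

If $r\le\rho$, take $b=x^{r/\rho}$ and $c=w^{-v}x^{v(1-r/\rho)}$. The first bound is clear. H\"older's inequality gives $\sum_lc_{j,l}\le\|1/w\|_{\ell^u}^v$. For the third bound, note that $c_{j,l}\le w_l^{-v}$. Compare $l$ with the point obtained by replacing a smallest coordinate by $0$. As $w$ is temperate, this gives
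\[
\sum_l2^{-\eps_0l_{\min}/2}w_l^{-v}\lesssim\sum_{l\in\partial\NN^k}w_l^{-v}<\infty .
\]

If $r>\rho$, then $u<v$, and we take $c=w^{-u}$ and $b=xw^{u/v-1}$. The last two bounds hold because $\sum_lw_l^{-u}<\infty$. The first follows from H\"older's inequality, since $1/\rho-1/r=1/u-1/v$.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}
Let $p>1$ be admissible and $1\le r\le p'$. For such $p$, H\"older's inequality in $l$ is too crude in the interior of $\NN^k$. We first prove a better estimate at a single scale. Let $\Lambda\ge2$ be a power of $2$, let $I\subset[0,\Lambda)^k$, and put
\[
\gamma=\max\{k(1/p-1/r),\ (k-1)(1-1/r)\}.
\]

\begin{prop}\label{prop:scale}
For every $j$ and every $g\in L^2(X)$,
\[
\Big\|A_j\sum_{l\in I}T_{j,l}g\Big\|_p\lesssim\Lambda^\gamma(\log\Lambda)^C\|a_{j,\cdot}\|_{\ell^r(I)}\|A_jg\|_p .
\]
\end{prop}

\begin{proof}
In this proof we use $\tau=p_0/p>1$. Put $\om=(A_jg)^p$ and $\Phi_l=\B_{j,l}\om$. Assume that $\|\om\|_1=\|a_{j,\cdot}\|_{\ell^r(I)}=1$. By Lemma~\ref{lem:single}(i), $\|\Phi_l\|_1\lesssim1$.

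\smallskip\noindent\textbf{Step 1: reduction to $\Phi_l$.}
For $y\ge0$ and $Q\in\D_{j-l}$, Lemma~\ref{lem:local} and the Cauchy--Schwarz inequality on $Q^*$ give
\[
\int y\,A_jT_{j,l}(g\one_Q)\lesssim a_{j,l}\int_Q\Phi_l^{1/p}\M_2y .
\]
Since $p'>2$, $\M_2$ is bounded on $L^{p'}$. By duality it suffices to estimate $\|\sum_la_{j,l}\Phi_l^{1/p}\|_p$. The terms with $a_{j,l}\le\Lambda^{-k}$ contribute $O(1)$. The others fall into $O(\log\Lambda)$ classes according to the dyadic size of $a_{j,l}$. So it suffices to prove
\begin{equation}\label{J}
\Big\|\sum_{l\in J}\Phi_l^{1/p}\Big\|_p\lesssim\Lambda^\gamma(\log\Lambda)^C|J|^{1/r}\qquad\text{for nonempty }J\subset I .
\end{equation}

\smallskip\noindent\textbf{Step 2: a weak type estimate along lines.}
Let $l^0_i=0$, $l^*=l^0+t^*e_i$ and $P\in\D_{j-l^*}$. We claim that, for $\alpha>0$,
\begin{equation}\label{weak}
\sum_{0\le t\le t^*}\mu\big(P\cap\{\Phi_{l^0+te_i}>\alpha\}\big)\lesssim\alpha^{-1}\int_P\om .
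\end{equation}
Put $z=2^{-tn_i}\Phi_{l^0}/\alpha$ and $l=l^0+te_i$. If $\Phi_l>\alpha$ on $Q\in\D_{j-l}$, then the mean of $z^\tau$ over $Q$ exceeds $2^{-tn_i}$. The mean of $\min(1,z^\tau)$ is then $\gtrsim2^{-tn_i}$ as well. Indeed, if $z>1$ somewhere on $Q$, then by \eqref{ratio} this happens on a fraction $\gtrsim2^{-tn_i}$ of $Q$. Hence the left side of \eqref{weak} is
\[
\lesssim\int_P\sum_{t\ge0}2^{tn_i}\min\{1,(2^{-tn_i}\Phi_{l^0}/\alpha)^\tau\}\lesssim\alpha^{-1}\int_P\Phi_{l^0}\lesssim\alpha^{-1}\int_P\om .
\]

\smallskip\noindent\textbf{Step 3: sorting the rectangles.}
Consider the rectangles $Q\in\D_{j-l}$, $l=l(Q)\in J$, on which $\Phi_l>0$. Define $\nu=\nu(Q)$ by $2^\nu<\Phi_l(Q)\le2^{\nu+1}$. Put $\Omega_\nu=\{\max_{l\in J}\Phi_l>2^\nu\}$ and $K=3k\log_2\Lambda$. The function $\Theta=\sum_\nu2^\nu\one_{\wt\Omega_\nu}$ has $\|\Theta\|_1\lesssim\Lambda^k$.

The rectangles with $Q\subset\wt\Omega_{\nu(Q)+K}$ contribute at most $\Lambda^k(2^{1-K}\Theta)^{1/p}$ to the sum in \eqref{J}. This function has $L^p$ norm $O(1)$, so we discard them.

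For each remaining $Q$, let $m\le\Lambda$ be the largest power of $2$ such that $Q^{i,m-1}\subset\wt\Omega_{\nu(Q)}$ for some $i$, and choose such an $i$. The value $m=1$ always qualifies. There are $O(\log\Lambda)$ pairs $(m,i)$, and we fix one. Let $\mathcal Q_\nu$ be the corresponding set of rectangles with $\nu(Q)=\nu$, and put $N_\nu=\sum_{Q\in\mathcal Q_\nu}\one_Q$.

The $N_\nu$ take integer values between $0$ and $\Lambda^k$. At a given point, only the $K$ values of $\nu$ nearest the largest one with $N_\nu\ne0$ matter in $\sum_\nu2^{\nu/p}N_\nu$. Therefore
\begin{equation}\label{levels}
\Big\|\sum_\nu2^{\nu/p}N_\nu\Big\|_p^p\lesssim K^p\sum_\nu2^\nu\|N_\nu\|_p^p .
\end{equation}

\smallskip\noindent\textbf{Step 4: overlap and mass.}
Partition $[0,\Lambda)^k$ into cubes $\mathcal C$ of side $m$, and let $x_{\mathcal C}=|J\cap\mathcal C|$. If $m<\Lambda$, each $Q\in\mathcal Q_\nu$ is $(2m-1)$-exposed in $\Omega_\nu$, and we take $Q^\circ$ from Lemma~\ref{lem:journe}. If $m=\Lambda$, put $Q^\circ=Q$. By duality and the maximal theorem, $\|N_\nu\|_p\lesssim\|\sum_{Q\in\mathcal Q_\nu}\one_{Q^\circ}\|_p$. The sets $Q^\circ$ through a given point have their indices $l(Q)$ in $O(1)$ cubes $\mathcal C$. Hence
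\begin{equation}\label{mass}
\sum_\nu2^\nu\|N_\nu\|_p^p\lesssim\sum_{\mathcal C}x_{\mathcal C}^{p-1}y_{\mathcal C},\qquad
y_{\mathcal C}=\sum_\nu2^\nu\sum_{Q\in\mathcal Q_\nu,\ l(Q)\in\mathcal C}\mu(Q).
\end{equation}

Since $\|\Phi_l\|_1\lesssim1$, we have $y_{\mathcal C}\lesssim x_{\mathcal C}$. We claim that also $y_{\mathcal C}\lesssim Km^{k-1}$. Split $\mathcal C$ into $m^{k-1}$ segments in the direction $e_i$. Fix a segment, with last point $l^*$, and fix $P\in\D_{j-l^*}$. Suppose that $Q\in\mathcal Q_\nu$, $Q\subset P$, and $l(Q)$ lies on the segment. Then $P\subset Q^{i,m-1}\subset\wt\Omega_\nu$. On the other hand $P\not\subset\wt\Omega_{\nu+K}$, because $Q$ was not discarded. The sets $\wt\Omega_\nu$ decrease, so at most $K$ values of $\nu$ occur for this $P$. By \eqref{weak}, each of them contributes $O(\int_P\om)$. Summing over $P$ and over the segments proves the claim.

Let $\vartheta=p(1-1/r)$, which lies in $[0,1]$ because $1\le r\le p'$. Then $y_{\mathcal C}\lesssim Kx_{\mathcal C}^{1-\vartheta}m^{(k-1)\vartheta}$. By H\"older's inequality, the sum in \eqref{mass} is
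\[
\lesssim Km^{(k-1)\vartheta}\sum_{\mathcal C}x_{\mathcal C}^{p/r}\le Km^{(k-1)\vartheta}(\Lambda/m)^{k(1-p/r)_+}|J|^{p/r}\le K\Lambda^{p\gamma}|J|^{p/r}.
\]
Together with \eqref{levels}, this proves \eqref{J}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $I\subset[0,\Lambda)^k$, $\sup_j\|a_{j,\cdot}\|_{\ell^r(I)}\le1$ and $\|g\|_{(p)}=1$. We show that
\begin{equation}\label{block}
\|T_Ig\|_{(p)}\lesssim\Lambda^{\beta_c}(\log\Lambda)^C .
\end{equation}
The theorem follows by summing over the blocks $\Lambda/2\le1+|l|<\Lambda$, since $\beta>\beta_c$.

Take $(\om_j)$ from Lemma~\ref{lem:weights}. Put $m=\lceil C_1\log\Lambda\rceil$ with $C_1$ large, and split $I$ into $I'=\{l\in I:l_{\min}<m\}$ and $I''=I\setminus I'$. We have $|I'|\le km\Lambda^{k-1}$. Proposition~\ref{prop:master} with $c=1$ and $b=a$, together with Lemma~\ref{lem:single}(ii), gives
\[
\|T_{I'}g\|_{(p)}\lesssim|I'|^{1/v+(1/\rho-1/r)_+}=|I'|^{\max\{1/v,\,1-1/r\}}.
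\]
This is within the bound \eqref{block}.

For $I''$, let $\Omega_\nu=\{\sup_j\om_j>2^\nu\}$. A rectangle $R\in\D_j$ with $2^\nu<\om_j(R)\le2^{\nu+1}$ lies in $\Omega_\nu$. We write $g=g^0+g^1+\dots+g^k$ as follows. Assign $g_j\one_R$ to $g^0_j$ if $R$ is $m$-exposed in $\Omega_\nu$. Otherwise assign it to $g^i_j$ for one index $i$ with $R^{i,m}\subset\wt\Omega_\nu$.

By \eqref{weights} and Lemma~\ref{lem:journe},
\[
\sum_j\|A_jg_j^0\|_p^p\lesssim m^k\sum_\nu2^\nu\mu(\Omega_\nu)\lesssim m^k .
\]
The inclusion $\ell^p\subset\ell^2$ and Proposition~\ref{prop:scale} give $\|T_{I''}g^0\|_{(p)}\lesssim\Lambda^\gamma(\log\Lambda)^C$, and $\gamma\le\beta_c$.

Finally, let $i\ge1$. The family $\wt\om_j=\sum_\nu2^{\nu+1}\one_j^{\wt\Omega_\nu}$ is adapted, and $\|\sup_j\wt\om_j\|_1\lesssim1$. Moreover $\wt\om_{j-me_i}\ge\om_j$ wherever $g_j^i\ne0$. Apply Proposition~\ref{prop:master} to $g^i$ with the weights $\wt\om_{j-me_i}$, and with $c=1$ and $b=a$. Since $l_i\ge m$ on $I''$, \eqref{shift} and Lemma~\ref{lem:single}(ii) give
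\[
\|T_{I''}g^i\|_{(p)}\lesssim\Lambda^k(\Lambda^k2^{-m\eps_i})^{1/v}\lesssim1
\]
when $C_1$ is large enough. This proves \eqref{block}.
\end{proof}

\section{Proof of Theorem \ref{th4}}\label{sec:sharp}

Fix $\chi\in C_0^\infty(15/16,17/16)$ with $0\le\chi\le1$ and $\chi=1$ near $1$. Write $\chi$ also for its tensor powers. We use functions $M_l$ that are supported in $[7/8,9/8]^k$ and satisfy
\begin{equation}\label{test}
\|\Delta_{l'}M_l\|_q\lesssim2^{-N|l-l'|}
\end{equation}
for a large $N$. For multipliers with this support, only $j=0$ contributes to \eqref{besov}. As $w$ is temperate, \eqref{test} implies, for finitely supported sequences $b$,
\begin{equation}\label{testnorm}
\Big\|\sum_lb_l2^{-l\cdot\sigma}M_l\Big\|_{w,r}\lesssim\|wb\|_{\ell^r}.
\end{equation}

\smallskip\noindent\textbf{Proof of (i).}
Take $M_l(\la)=\chi(\la)\exp(\mathrm i\sum_i2^{l_i}\la_i^2)$. Integration by parts gives \eqref{test}. The convolution kernel $K_l$ of $2^{-l\cdot\sigma}M_l(\SL)$ is a tensor product. Its $i$th factor has $L^2$ norm comparable to $2^{-l_i\sigma_i}$. By the dispersive estimate for the Schr\"odinger group, its $L^\infty$ norm is $\lesssim2^{-l_i(\sigma_i+n_i/2)}$. By integration by parts, its $L^2$ norm outside $\{2^{l_i}\le|x_i|\le2^{l_i+2}\}$ is $O(2^{-N'l_i})$ for every $N'$.

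Use $|K|^p\ge|K|^2\|K\|_\infty^{p-2}$ in each factor. With $\mathcal A_l=\prod\{2^{l_i}\le|x_i|\le2^{l_i+2}\}$, we obtain $\int_{\mathcal A_l}|K_l|^p\gtrsim1$. For the finitely many small $l_i$, this uses that the factor is a nonzero real analytic function. The sets $\mathcal A_l$ have bounded overlap, so Khinchin's inequality provides signs with
\begin{equation}\label{lower}
\Big\|\sum_l\pm b_lK_l\Big\|_p\gtrsim\|b\|_{\ell^p}.
\end{equation}

Choose $f$ such that $\widehat f$ is smooth, compactly supported away from the subspaces $\{\xi_i=0\}$, and equal to $1$ where all $|\xi_i|\in\supp\chi$. Then $f\in H^p$ by Proposition~\ref{prop:hardy}(i), and $K_l*f=K_l$. By \eqref{testnorm} and \eqref{lower}, $\|b\|_{\ell^p}\lesssim\|wb\|_{\ell^r}$ for all $b$. This is equivalent to $1/w\in\ell^u$.

\smallskip\noindent\textbf{Proof of (ii).}
By symmetry it suffices to treat the face $l_k=0$. Let $M_l$, $K_l$ and $f'$ be the objects from (i) in the first $k-1$ variables, with $l$ in a finite subset of $\NN^{k-1}$. Assign to these $l$ distinct positive multiples $\nu(l)$ of $10$. Put
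\begin{align*}
F(\la)&=\sum_l\pm w_{(l,0)}^{-1}2^{-l\cdot\sigma'}M_l(\la')\chi(2^{-\nu(l)}\la_k),\\
f(x)&=f'(x')\varphi(x_k)\sum_lb_l\exp\big(\mathrm i2^{\nu(l)}\langle e,x_k\rangle\big).
\end{align*}
Here $e$ is a unit vector, and $\varphi\ne0$ is a Schwartz function with $\widehat\varphi$ supported in a sufficiently small ball about $0$.

For each $j$, at most one term of $F$ survives in $\eta\,\delta_{2^j}F$. Hence $\|F\|_{w,r}\lesssim1$. The function $\eta(2^{-j}\SL)f$ vanishes unless $j'$ lies in a fixed finite set and $j_k=\nu(l)$ for some $l$. In that case it is $O(|b_l|(1+|x|)^{-N})$. Proposition~\ref{prop:hardy}(i) gives $\|f\|_{H^p}\lesssim\|b\|_{\ell^2}$. On the other hand,
\[
F(\SL)f=\varphi(x_k)\sum_l\pm w_{(l,0)}^{-1}b_lK_l(x')\exp\big(\mathrm i2^{\nu(l)}\langle e,x_k\rangle\big).
\]
As in \eqref{lower}, suitable signs make the $L^p$ norm of this function $\gtrsim\|(b_l/w_{(l,0)})_l\|_{\ell^p}$. Thus $\|b/w\|_{\ell^p}\lesssim\|b\|_{\ell^2}$ on the face, which means that $1/w\in\ell^v$ there.

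\smallskip\noindent\textbf{Proof of (iii).}
Let $\Gamma\subset\RR^k$ be a lattice with $|\xi_1\cdots\xi_k|\ge1$ for all nonzero $\xi\in\Gamma$. One may take the ring of integers of a totally real number field of degree $k$, as in Frolov's cubature rule \cite{Fr}. For a large integer $h$ put $\Gamma_h=2^{-h/k}\Gamma$. Let $\kappa\in C_0^\infty(-1/16,1/16)$ have $\kappa(0)=1$ and $N$ vanishing moments. For $|l|=h$ define
\[
M_l(\la)=\sum_{\xi\in\Gamma_h\cap\supp\chi}\epsilon_\xi\prod_i\kappa\big(2^{l_i}(\la_i-\xi_i)\big),
\]
where the signs $\epsilon_\xi$ do not depend on $l$.

By the choice of $\Gamma$, the terms have disjoint supports. So $M_l(\xi)=\epsilon_\xi$ on $\Gamma_h\cap\supp\chi$, for all these $l$ at once. Also \eqref{test} holds: use the vanishing moments of $\kappa$ in the variables with $l_i'<l_i$, and its smoothness in the others. For $b_l\ge0$ put $F=2^{-h/v}\sum_{|l|=h}b_lM_l$.

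Here $H^p=L^p$. By de Leeuw's theorem \cite{dL}, the restriction of a continuous Fourier multiplier of $L^p(\RR^k)$ to a lattice is a multiplier of $L^p$ on the dual torus, with no larger norm. Test this restriction on $f=\sum_{\xi\in\Gamma_h}\chi(\xi)e^{\mathrm i\xi\cdot x}$, using normalized measure on the torus. Poisson summation gives $\|f\|_1\lesssim1$, and clearly $\|f\|_\infty\lesssim2^h$. Hence $\|f\|_p\lesssim2^{h/p'}$. By Khinchin's inequality we can choose the signs so that $\|\sum_\xi\epsilon_\xi\chi(\xi)e^{\mathrm i\xi\cdot x}\|_p\gtrsim2^{h/2}$. Therefore
\[
\|F(\SL)\|_{p\to p}\gtrsim2^{-h/v+h/2-h/p'}\sum_{|l|=h}b_l=\sum_{|l|=h}b_l .
\]
By \eqref{testnorm}, $\sum_{|l|=h}b_l\lesssim\|wb\|_{\ell^r}$ uniformly in $h$. This proves (iii). \qed

\begin{remark}
In the proof of (ii), omit the factor $w^{-1}$ and use only the indices $l=te_1$, $1\le t\le N$. The multiplier then satisfies \eqref{sobolev}, uniformly in $N$, whenever $s_1\le n_1(1/p-1/2)$. Its norm from $H^p$ to $L^p$ is $\gtrsim N^{1/v}$. So if $p\le\min_ip_i$ or $q=\infty$, none of the strict inequalities in Theorem~\ref{th1} can be relaxed.
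\end{remark}

\section{An application to Bochner--Riesz means}\label{sec:appl}

For $R\in(0,\infty)^k$ let $S_R^\delta(\la)=(1-\sum_i\la_i^2/R_i^2)_+^\delta$. For $k=2$, the operators $S_R^\delta(\SL)$ were treated in \cite[Proposition 7.2]{CDLWY} under the condition $\delta>(n_1+n_2-1)/2$.

\begin{prop}
Let $q=2$, $0<p<2$ and $\delta>\sigma_1+\dots+\sigma_k-1/2$. Then $S^\delta_R(\SL)$ is bounded on $H^p$, uniformly in $R$. The same holds on $L^p$ and $L^{p'}$ if $p>p_{\max}$, or if $p>1$ and Gaussian upper bounds hold.
\end{prop}

\begin{proof}
By Remark~\ref{rem:auto}, $\delta>0$. Choose $s_i>\sigma_i$ with $|s|<\delta+1/2$. The functions $\eta\,\delta_tS_R^\delta$ are bounded in the isotropic $L^2$ Sobolev space of order $|s|$, uniformly in $t$ and $R$; see \cite[Section 3.1]{Kim1}. That space embeds in $W^{s,2}$, so Main Result~\ref{mr1} applies.
\end{proof}

For $p\le\min_ip_i$ the condition reads $\delta>(n_1+\dots+n_k)(1/p-1/2)-1/2$. This is the critical index for the classical means on $\RR^{n_1+\dots+n_k}$, so it cannot be lowered.

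\end{document}
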